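# Exact core length and binding threshold of Kelvin waves in miscible two-component Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the Kelvin waves on half- and singly quantized vortex lines in miscible two-component Bose-Einstein condensates. For a half-quantized vortex we prove a long-wavelength dispersion law whose core length $r_{\rm v}(\gamma)$ is fixed exactly by the core energy, where $\gamma$ is the ratio of the intercomponent and intracomponent couplings. We show that $r_{\rm v}(0)<r_{\rm v}(-\gamma)<r_{\rm v}(\gamma)<r_{\rm v}(0)/\sqrt{1-\gamma^2}$ for all $0<\gamma<1$. The symmetry under $\gamma\to-\gamma$ inferred from earlier numerical fits therefore fails at every nonzero coupling. For overlapping vortices with $\gamma<0$, we prove that the out-of-phase Kelvin wave is bound if and only if its wavenumber exceeds a threshold of order $|\gamma|\sqrt{1+\gamma}$. Its short-wavelength gap does not grow monotonically with the attraction, but closes as $\sqrt{1+\gamma}$ at the collapse point.

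## I. Introduction

A quantized vortex line carries helical excitations, the Kelvin waves, which enter many descriptions of superfluid dynamics and turbulence [1,2]. They have been detected in atomic Bose-Einstein condensates (BECs) [3] and driven directly in superfluid helium [4]. At long wavelengths their frequency depends on the vortex core through a single length inside a logarithm.

In a dilute BEC this length can be calculated from the Gross-Pitaevskii (GP) and Bogoliubov–de Gennes (BdG) equations. For one component this was done by asymptotic methods [5,6]. Recently, Papoutsis, Apfel, and Navon computed the spectrum of waves bound to an isolated vortex, and explained its infinite ladders of branches by an inverse-square potential [7].

A second component makes the core tunable. A miscible mixture supports half-quantized vortices (HQVs), in which only one component winds, and singly quantized vortices (SQVs), in which both do. Their profiles, energies, and spin excitations have been studied in two dimensions [8–11]. Their Kelvin waves were studied by Kasamatsu, Okada, and Takeuchi [12], who solved the BdG equation numerically in a finite cylinder and summarized the data by fits. For the HQV they obtained a core length proportional to $(1-\gamma^2)^{-1/2}$ and concluded that the dispersion is even in $\gamma$. For the SQV they found an out-of-phase branch emerging from an avoided crossing. They fitted its gap by $-\gamma/(1-\gamma)$ and left the derivation open.

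In this work, we replace these fits by proved statements for an unbounded system. We determine the core length of the HQV exactly and show that it is never even in $\gamma$. The fitted length turns out to be a strict upper bound. We also show that the out-of-phase branch begins at a sharp wavenumber, and we derive its gap. No numerical calculation is used in the proofs.

Section II recalls the single-component results. Section III formulates the two-component problem and analyzes the core length. The dispersion relations are derived in Sec. IV, and Sec. V concludes. Two estimates are proved in the appendices.

## II. Kelvin wave in a single-component condensate

We set $\hbar=M=gn=1$, where $M$ is the atomic mass, $g$ the coupling constant, and $n$ the bulk density. The unit of length is then $\xi=\hbar/\sqrt{Mgn}$. We write $\Delta_r=\partial_r^2+r^{-1}\partial_r$. An integral without a displayed differential is taken with the measure $r\,dr$ on $(0,\infty)$, as are inner products and norms.

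The vortex profile $F$ increases from 0 to 1 and solves
$$
\Big[-\tfrac12\Delta_r+\frac1{2r^2}+F^2-1\Big]F=0. \tag{1}
$$
Since $[r^3(F/r)']'=-2r^2(1-F^2)F<0$, we have
$$
rF'<F<\alpha r,\qquad \alpha=F'(0), \tag{2}
$$
where $\alpha\simeq0.82$ [6].

For a small axial wavenumber $k>0$, the Kelvin wave obeys [1,6]
$$
\omega\simeq\frac{k^2}{2}\ln\frac1{kr_{\rm v}},\qquad r_{\rm v}=\tfrac12e^{\gamma_{\rm E}-\eta}. \tag{3}
$$
Here $\gamma_{\rm E}$ is Euler's constant and $\eta\simeq0.227$, so that $r_{\rm v}\simeq0.71$. Reference [12] joins this law to the free-particle dispersion by a formula which, in an unbounded system, reads
$$
\omega_{\rm int}=\frac{k^2}{2}\ln\frac{e}{\frac2\pi\arctan(\frac\pi2er_{\rm v}k)}. \tag{4}
$$

## III. Vortex core size in two-component condensates

### A. Stable vortices and their bound modes

As in Ref. [12], we take equal masses, bulk densities, and intracomponent couplings, with $\gamma=g_{12}/g$ and $0<|\gamma|<1$. The stationary states $\Psi_j=f_j(r)e^{iq_j\theta}$ satisfy
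$$
\Big[-\tfrac12\Delta_r+\frac{q_j^2}{2r^2}+U_j\Big]f_j=0, \tag{5}
$$
where $U_1=\delta_1+\gamma\delta_2$, $U_2=\delta_2+\gamma\delta_1$, and $\delta_j=f_j^2-1$.

For the SQV, $(q_1,q_2)=(1,1)$, we take $\gamma<0$. The profiles are $f_1=f_2=F(\sqrt{1+\gamma}\,r)$.

For the HQV, $(q_1,q_2)=(1,0)$, we use the following results of Alama and Gao [13]. There is a unique nonnegative solution with $f_j\to1$. It is positive for $r>0$ and regular at the origin, with $f_1\propto r$ and $f_2(0)>0$. It satisfies $f_1'\ge0$ and $\gamma f_2'\le0$. With $\sigma=\sqrt{1-\gamma^2}$,
$$
f_1=1-\frac1{4\sigma^2r^2}+O(r^{-4}),\qquad f_2=1+\frac\gamma{4\sigma^2r^2}+O(r^{-4}), \tag{6}
$$
and the differentiated expansions hold up to $O(r^{-5})$. Finally,
$$
\int(\delta_1^2+\delta_2^2+2\gamma\delta_1\delta_2)=\tfrac12. \tag{7}
$$
At $\gamma=0$ these statements apply to $(f_1,f_2)=(F,1)$.

A Kelvin wave is a fluctuation $e^{iq_j\theta}(u_je^{i\vartheta}-v_je^{-i\vartheta})$ with $\vartheta=-\theta+kz-\omega t$. We put $a=u-v$, $b=u+v$, $w=(a,b)$, and $s=k^2/2$. When $\gamma>0$, we reverse the sign of $(a_2,b_2)$. The BdG equation then reads $H(\omega)w=0$, where
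$$
H(\omega)=L+s-\omega\Sigma,\qquad
L=\begin{pmatrix}D+2G&-P\\-P&D\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}, \tag{8}
$$
$$
D_j=-\tfrac12\Delta_r+\frac{q_j^2+1}{2r^2}+U_j,\qquad P_j=\frac{q_j}{r^2},\qquad
G=\begin{pmatrix}f_1^2&-|\gamma|f_1f_2\\-|\gamma|f_1f_2&f_2^2\end{pmatrix}. \tag{9}
$$
The matrices $D$ and $P$ are diagonal. We define $L$ through its quadratic form $Q=\langle w,Lw\rangle$, for which smooth functions with compact support in $0<r<\infty$ are dense.

For the SQV, the in-phase and out-of-phase sectors decouple exactly. We rescale lengths by $(1+\gamma)^{-1/2}$ and energies by $1+\gamma$. Each sector then has the form (8), with the scalars
$$
D=-\tfrac12\Delta_r+\frac1{r^2}+F^2-1,\qquad P=\frac1{r^2},\qquad G=\beta F^2. \tag{10}
$$
Here $\beta=1$ in the in-phase sector, and $\beta=(1-\gamma)/(1+\gamma)>1$ in the out-of-phase sector.

We first show that $Q\ge0$, by the factorization familiar from the single-component vortex [14]. For the HQV, differentiating Eq. (5) gives the translational zero mode $L\bar w=0$, with
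$$
\bar a=(f_1',|f_2'|),\qquad \bar b=(p,0),\qquad p=f_1/r .
$$
The equations for $\bar a_1$ and then $\bar a_2$ have positive source terms, so neither function vanishes for $r>0$. Substituting $a_j=\bar a_jx_j$ and $b_1=p\phi$ and integrating by parts, we get
$$
\begin{aligned}
Q={}&\tfrac12\int\big(\bar a_1^2x_1'^2+\bar a_2^2x_2'^2+p^2\phi'^2\big)
+\tfrac12\int\Big\{f_2^2\big[(b_2/f_2)'\big]^2+\frac{b_2^2}{r^2}\Big\}\\
&+\int\Big[\frac{\bar a_1p}{r^2}(x_1-\phi)^2+2|\gamma|f_1f_2\bar a_1\bar a_2(x_1-x_2)^2\Big].
\end{aligned} \tag{11}
$$
For Eq. (10), we put $p=F/r$, $a=F'x$, and $b=p\phi$. The same calculation gives
$$
Q=\tfrac12\int\big(F'^2x'^2+p^2\phi'^2\big)+\int\frac{F'p}{r^2}(x-\phi)^2+2(\beta-1)\int F^2a^2. \tag{12}
$$

Let $\lambda$ be the smallest eigenvalue of $G(\infty)$. Thus $\lambda=1-|\gamma|$ for the HQV, and $\lambda=\beta$ for Eq. (10). The essential spectrum of $H(\omega)$ starts at $s+\lambda-\sqrt{\lambda^2+\omega^2}$, which vanishes at the phonon edge
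$$
\omega_c=\sqrt{s^2+2\lambda s}. \tag{13}
$$
We will also use the parameter $\tau=s/\omega_c\in(0,1)$, for which $s=2\lambda\tau^2/(1-\tau^2)$.

By a *bound mode* we mean an eigenmode with $0<\omega<\omega_c$. Every min-max level of $H(\omega)$ is positive at $\omega=0$. A level can cross zero only downward, because $\omega\langle w,\Sigma w\rangle=Q+s\|w\|^2>0$ on the kernel. Hence the number of bound modes equals the number of negative eigenvalues of $H(\omega_c)$.

The bottom of the positive spectrum is
$$
\omega_{\rm K}(k)=\inf_{\langle a,b\rangle>0}\frac{Q+s\|w\|^2}{2\langle a,b\rangle}\le\omega_c . \tag{14}
$$
If $\omega_{\rm K}<\omega_c$, zero is an isolated lowest eigenvalue of $H(\omega_{\rm K})$. The off-diagonal entries of this operator are nonpositive and connect all components. By the Perron-Frobenius argument, the mode is nondegenerate and all its components are positive. This is the Kelvin mode. For Eq. (10), the same argument applies in the variables $(u,v)$ and gives $u,v>0$.

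We will need the inverse-square criterion of Ref. [7] in two-component form. Write $H(\omega_c)=-\frac12\Delta_r+\mathcal V(r)$. The matrix $\mathcal V(\infty)$ is nonnegative. Its kernel is spanned by $(\tau\hat e,\hat e)$, where $\hat e$ is the unit eigenvector of $G(\infty)$ belonging to $\lambda$. Define $\bar q$ and $c$ by
$$
\hat e\cdot P\hat e=\bar q/r^2,\qquad \hat e\cdot G\hat e=\lambda-c/r^2+O(r^{-4}).
$$
The expectation value of $\mathcal V$ in the normalized kernel vector, and also its lowest eigenvalue, equal $\Gamma/[(1+\tau^2)r^2]+O(r^{-4})$, where
$$
\Gamma=\tfrac12(1+\tau^2)-2\bar q\tau-2c\tau^2. \tag{15}
$$

Suppose $\Gamma<0$. Multiply the kernel vector by a bump function of $\ln r$ of large width $T$, placed far from the core. Its kinetic energy is $O(1/T)$, while its potential energy is negative and of order $T$. Disjoint bumps then give infinitely many bound modes. If $\Gamma>0$, then $\mathcal V\ge0$ outside some disk. Imposing a Neumann condition on its boundary shows that there are only finitely many.

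### B. Vortex core size

For the HQV we define
$$
\eta(\gamma)=\lim_{R\to\infty}\Big[\int_{r<R}\Big(f_1'^2+f_2'^2+\frac{f_1^2}{r^2}\Big)-\ln R\Big],\qquad
r_{\rm v}(\gamma)=\tfrac12e^{\gamma_{\rm E}-\eta(\gamma)}. \tag{16}
$$
At $\gamma=0$ this is the length in Eq. (3). Section IV A shows that it is the length which appears in the dispersion for every $\gamma$. Here we prove that
$$
\boxed{\,r_{\rm v}(0)<r_{\rm v}(-\gamma)<r_{\rm v}(\gamma)<\frac{r_{\rm v}(0)}{\sqrt{1-\gamma^2}}\qquad(0<\gamma<1),\,} \tag{17}
$$
and that, for either sign of $\gamma$,
$$
r_{\rm v}(\gamma)>\frac{r_{\rm v}(0)}{\sqrt{1-\gamma^2}}\;e^{\gamma/2}(1+\gamma)^{-(1+\gamma)/2}. \tag{18}
$$

For a pair $h=(h_1,h_2)$, put $\delta_j=h_j^2-1$ and consider the core energy
$$
E_\gamma[h]=\lim_{R\to\infty}\frac12\Big[\int_{r<R}\Big(h_1'^2+h_2'^2+\frac{h_1^2}{r^2}+\delta_1^2+\delta_2^2+2\gamma\delta_1\delta_2\Big)-\ln R\Big].
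$$
We use pairs that are regular at the origin and satisfy $h_1=O(r)$ there, with $h_j-1=O(r^{-2})$ and $h_j'=O(r^{-3})$ at infinity. With $d_j=h_j^2-f_j^2$, integration by parts using Eq. (5) gives an identity of Brezis-Oswald type [13,15]:
$$
E_\gamma[h]-E_\gamma[f]=\frac12\int\Big\{\sum_jf_j^2\big[(h_j/f_j)'\big]^2+d_1^2+d_2^2+2\gamma d_1d_2\Big\}. \tag{19}
$$
Thus $f$ is the unique nonnegative minimizer. By Eq. (7), the minimum is $E(\gamma)=\eta(\gamma)/2+1/4$. Therefore $r_{\rm v}\propto e^{-2E}$, and it suffices to compare energies.

The pair $(F,1)$ has energy $E(0)$ for every $\gamma$, and it is not the minimizer when $\gamma\neq0$. This proves the first inequality in Eq. (17).

For the second inequality, let $f$ be the profile at the attractive coupling $-\gamma$, so that $f_2<1$. We reflect its density dip into a peak by setting $h=(f_1,\sqrt{2-f_2^2})$. This reverses the sign of $\delta_2$, so the interaction energy of $h$ at $\gamma$ equals that of $f$ at $-\gamma$. The gradient energy is strictly smaller, because
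$$
h_2'^2=\frac{f_2^2}{2-f_2^2}\,f_2'^2<f_2'^2 .
$$
Hence $E(\gamma)\le E_\gamma[h]<E(-\gamma)$. Physically, a density peak costs less quantum pressure than a dip of the same shape.

For the third inequality, we complete the square:
$$
\delta_1^2+\delta_2^2+2\gamma\delta_1\delta_2=\sigma^2\delta_1^2+(\delta_2+\gamma\delta_1)^2 .
$$
Dropping the last square and the positive term $f_2'^2$ leaves a single-component energy. Its minimum is attained at $F(\sigma r)$ and equals $E(0)+\frac12\ln\sigma$. So $E(\gamma)>E(0)+\frac12\ln\sigma$, as required. This also identifies the fitted length $r_{\rm v}(0)/\sigma$ of Ref. [12]: it is what one obtains by neglecting the quantum pressure of the nonrotating component.

Finally, take $h_1=F(\sigma r)$ and $h_2^2=1+\gamma(1-h_1^2)$. Then $E_\gamma[h]=E(0)+\frac12\ln\sigma+\frac12\int h_2'^2$. Using $rh_1'<h_1$ and the variable $\rho=h_1^2$, we find
$$
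\int h_2'^2<\frac{\gamma^2}{2}\int_0^1\frac{\rho\,d\rho}{1+\gamma(1-\rho)}=\tfrac12\big[(1+\gamma)\ln(1+\gamma)-\gamma\big],
$$
which proves Eq. (18). The last two factors in Eq. (18) have a product larger than $e^{-1/2}$, which explains why the fit works well inside a logarithm.

## IV. Kelvin wave in two-component BECs

The short-wavelength limit can be treated for both vortices at once. In the variables $(u,v)$, Eq. (14) becomes
$$
\omega_{\rm K}-s=\inf_{\|u\|>\|v\|}
\frac{\langle u,(D-P+G)u\rangle+\langle v,(D+P+G+2s)v\rangle-2\langle u,Gv\rangle}{\|u\|^2-\|v\|^2}. \tag{20}
$$
The right-hand side is nonnegative. It is nondecreasing and concave in $s$, being an infimum of such affine functions.

Let $\varepsilon_\infty=\inf\operatorname{spec}(D-P+G)$. Setting $v=0$ bounds Eq. (20) above by $\varepsilon_\infty$. For a lower bound, note that $G\ge0$, and that $D+P\ge0$ because Eq. (5) has a positive solution with a smaller centrifugal term. Minimizing $2s\|v\|^2-2\|G\|\|u\|\|v\|$ over $\|v\|$, we obtain for all $k$
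$$
\varepsilon_\infty-\frac{\|G\|^2}{k^2}\le\omega_{\rm K}-\frac{k^2}2\le\varepsilon_\infty . \tag{21}
$$

### A. Kelvin wave of a HQV

For each fixed $\gamma$, the Kelvin mode is bound at small $k$, and
$$
\boxed{\,\omega_{\rm K}(k)=\frac{k^2}{2}\Big[\ln\frac1{k\,r_{\rm v}(\gamma)}+O\big(k^{1/2}|\ln k|^{3/2}\big)\Big],\,} \tag{22}
$$
with $r_{\rm v}(\gamma)$ given by Eq. (16).

To prove the upper bound, put $\Lambda=\ln[1/(kr_{\rm v})]$. Motivated by the far field found in Refs. [1,6], we insert $w=\chi\bar w$ with $\chi=krK_1(kr)$ into Eq. (14). Here $K_n$ is the modified Bessel function. Since $L\bar w=0$, we have $Q=\frac12\int|\bar w|^2\chi'^2$, and therefore
$$
Q+s\|w\|^2=s\int|\bar w|^2\,k^2r^2\big[K_0^2(kr)+K_1^2(kr)\big].
$$

Write $|\bar w|^2$ as $r^{-2}\mathbf 1_{r>1}$ plus a remainder. By Eqs. (6) and (16), the remainder is $O((1+r)^{-4})$ and has integral $\eta$. The identity $(xK_0K_1)'=-x(K_0^2+K_1^2)$ shows that the first part contributes $kK_0(k)K_1(k)$. Both $x^2(K_0^2+K_1^2)$ and $x^2K_1^2$ equal $1+O(\min(x,1))$. Thus
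$$
Q+s\|w\|^2=s\,[\Lambda+O(k)],\qquad 2\langle a,b\rangle=\int_0^\infty(f_1^2)'\chi^2\,dr=1+O(k).
$$
It follows that $\omega_{\rm K}\le s[\Lambda+O(k\Lambda)]$. This lies below $\omega_c\simeq\sqrt\lambda\,k$, so the mode is bound. The matching lower bound is proved in Appendix A.

Combining Eqs. (17) and (22), we find for every $0<\gamma<1$
$$
\lim_{k\to0}\frac{\omega_{\rm K}(k;-\gamma)-\omega_{\rm K}(k;\gamma)}{k^2/2}=\ln\frac{r_{\rm v}(\gamma)}{r_{\rm v}(-\gamma)}>0. \tag{23}
$$
Long Kelvin waves thus have a strictly higher frequency in an attractive mixture than in the repulsive mixture with the same $|\gamma|$.

The asymmetry is also visible at finite $k$. Equation (6) gives $\bar q=1/2$ and $c=(1-|\gamma|)/[4(1+\gamma)]$, so that $\Gamma=\frac12(1-\tau)^2-2c\tau^2$. This changes sign at $\tau=1/(1+2\sqrt c)$, that is, at
$$
k_*^2=\begin{cases}\dfrac43(1+\gamma),&\gamma<0,\\[2mm]
\dfrac{4(1-\gamma^2)}{2\sqrt{1-\gamma^2}+1-\gamma},&\gamma>0.\end{cases} \tag{24}
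$$
There are infinitely many bound modes for $k>k_*$ and only finitely many for $k<k_*$. For example, $k_*^2=32/25$ at $\gamma=0.6$, but $k_*^2=8/15$ at $\gamma=-0.6$. No dispersion law depending only on $\gamma^2$ can describe this part of the spectrum.

At large $k$, Eq. (21) gives $\omega_{\rm K}=k^2/2+\varepsilon_\infty+O(k^{-2})$, with $0<\varepsilon_\infty<1-|\gamma|$. Positivity follows from Eqs. (21) and (22). The upper bound follows from the bump functions with $\tau=1$, for which $v=0$ and $\Gamma=-2c<0$. In contrast, Eq. (4) gives $\omega_{\rm int}-k^2/2\simeq2k/(\pi^2er_{\rm v})$. The interpolation has the correct leading term, but it eventually rises above the phonon edge.

Equations (17) and (22) also hold for unequal masses, densities, and couplings. We take the units from the first component and put $\gamma=g_{12}/\sqrt{g_{11}g_{22}}$. We scale $f_2$ to have the bulk value $t=(n_2M_1/n_1M_2)^{1/2}$. The energy keeps its form, with $\delta_2$ a positive multiple of $f_2^2-t^2$, and Ref. [13] covers this case. The second component acquires positive constant factors in $G$ and the weight $M_2/M_1$ in $\Sigma$. The proofs are otherwise unchanged, because the reflection $\delta_2\to-\delta_2$ remains available and $\langle a_2,b_2\rangle$ enters Appendix A only as an error term.

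### B. Kelvin wave of a SQV

The in-phase sector is the single-component problem in rescaled units, so we concentrate on the out-of-phase sector. We show that there is a wavenumber $k_c(\gamma)$ such that this sector has a bound mode **if and only if** $k>k_c$. In the original units,
$$
\boxed{\,C^{-1}|\gamma|\sqrt{1+\gamma}\le k_c\le C|\gamma|\sqrt{1+\gamma}\qquad(-1<\gamma<0),\,} \tag{25}
$$
where $C$ is independent of $\gamma$. More explicitly,
$$
k_c<\min\Big\{4A|\gamma|\sqrt{\frac{1-\gamma}{1-4A^2\gamma^2}},\ \sqrt{2(1+\gamma)}\Big\}, \tag{26}
$$
and at weak coupling
$$
k_c=4A|\gamma|+O(\gamma^2). \tag{27}
$$
Here $A=\int F^2F'^2$, and Eq. (2) gives $A<1/4$. In the derivation we use the units of Eq. (10).

We first prove that the threshold is sharp. Following Ref. [7], we regard $\omega>0$ as the parameter. Define
$$
s_{\rm K}(\omega)=-\inf\operatorname{spec}(L-\omega\Sigma),\qquad
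B(\omega)=s_{\rm K}(\omega)+\beta-\sqrt{\beta^2+\omega^2}.
$$
The function $B$ is continuous and nonnegative. A bound mode exists at a given $k$ exactly when $B(\omega_c)>0$.

Where $B>0$, the lowest eigenvalue of $L-\omega\Sigma$ is isolated and simple. Its eigenfunction has $u,v>0$ and satisfies, with $s=s_{\rm K}$,
$$
(D-P+s-\omega)u=-\beta F^2(u-v),\qquad (D+P+s+\omega)v=\beta F^2(u-v).
$$
Choose $\kappa\in(0,1)$ with $2\kappa\omega=\beta(1-\kappa^2)$, and put $y=\kappa u-v$. These equations give
$$
\big[D+P+s+\omega+(1+\kappa)\beta F^2\big]y=\Big[\frac{2\kappa}{r^2}+\beta(1-\kappa^2)(1-F^2)\Big]u>0. \tag{28}
$$

The negative part of $y$ is bounded in magnitude by $v$, so it is an admissible test function. Since $D+P\ge0$, testing Eq. (28) with it shows that it vanishes. Also $y\not\equiv0$, and hence $\|v\|<\kappa\|u\|$. The Hellmann-Feynman formula now yields
$$
s_{\rm K}'(\omega)=\frac{\|u\|^2-\|v\|^2}{\|u\|^2+\|v\|^2}>\frac{1-\kappa^2}{1+\kappa^2}=\frac{\omega}{\sqrt{\beta^2+\omega^2}} .
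$$
Thus $B'>0$ wherever $B>0$. Once the mode is bound, it remains bound at all larger wavenumbers.

To bound $k_c$ from above, we use
$$
\langle w,H(\omega_c)w\rangle=Q-2\beta\|a\|^2+\frac{2\beta}{1-\tau^2}\|a-\tau b\|^2
$$
with the trial function $(a,b)=(F'+\tau p,\ p+\tau F')$. A smooth cutoff at radius $R$ adds only $O(R^{-2})$ as $R\to\infty$. For $\beta=1$, the zero-mode equations give $Lw=2\tau F^2(p,-F')$. With $\nu=\beta-1$, the form therefore tends to
$$
\int\Big\{2\nu F^2F'^2+4\tau(\nu F^2-\beta)F'p-2\tau^2\big[\beta(1-F^2)p^2+(\beta+F^2)F'^2\big]\Big\}.
$$
Since $\int F'p=1/2$ and $\int F^2F'p=1/4$, this is smaller than $2A\nu-(\beta+1)\tau$. It is negative for $\tau\ge2A\nu/(\beta+1)=2A|\gamma|$. In the original units $k^2=4(1-\gamma)\tau^2/(1-\tau^2)$, which gives the first bound in Eq. (26).

For the second bound, we use Eq. (15) with $\bar q=1$ and $c=\beta/2$. At $s=1$ we have $\tau^2=1/(1+2\beta)$ and $\Gamma=\tau^2-2\tau<0$, so the mode is already bound there. The two bounds together imply the upper estimate in Eq. (25). Appendix B supplies the lower bounds that complete Eqs. (25) and (27). It is natural to interpret the avoided crossing of Ref. [12] as the finite-size counterpart of this threshold.

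We finally derive the gap. In the original units, Eq. (21) shows that the two branches approach $k^2/2+\varepsilon_{\rm in}$ and $k^2/2+\varepsilon_{\rm out}$, where
$$
\varepsilon_{\rm out}(\gamma)=\inf\operatorname{spec}\Big[(1+\gamma)\big(-\tfrac12\Delta_r-1\big)+2F^2\Big],\qquad
\varepsilon_{\rm in}(\gamma)=(1+\gamma)\,\varepsilon_{\rm out}(0). \tag{29}
$$
The binding energy computed in Ref. [7] corresponds to $\varepsilon_{\rm out}(0)\simeq0.21$.

The function $\varepsilon_{\rm out}$ is an infimum of affine functions of $\gamma$. The splitting $\Delta\varepsilon=\varepsilon_{\rm out}-\varepsilon_{\rm in}$ is therefore concave. It vanishes at $\gamma=0$ and is positive for $-1<\gamma<0$, because the two operators differ by $2|\gamma|F^2$. Comparison with a harmonic oscillator through $F<\alpha r$ gives
$$
0<\Delta\varepsilon<\varepsilon_{\rm out}<2\alpha\sqrt{1+\gamma}-(1+\gamma). \tag{30}
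$$

The leading term of this bound is exact at the collapse point. Indeed, $\sqrt{1+\gamma}$ acts as a Planck constant in Eq. (29). The potential $2F^2$ is smooth in the plane, has a single nondegenerate zero, and tends to a positive constant. For such a potential, the ground-state energy equals its harmonic approximation up to the square of the Planck constant [16]. Hence
$$
\boxed{\,\Delta\varepsilon=2\alpha\sqrt{1+\gamma}+O(1+\gamma)\qquad(\gamma\to-1),\,} \tag{31}
$$
and the same expansion holds for $\varepsilon_{\rm out}$.

The gap thus reaches a maximum at intermediate attraction and then closes. The fit $-\gamma/(1-\gamma)$ instead increases to $1/2$. Already at $\gamma=-0.9$, it gives $0.47$, while the bound in Eq. (30) is about $0.42$.

## V. Conclusion

We have analyzed the Kelvin waves of a miscible mixture directly from the BdG equation. For the HQV, the long-wavelength dispersion is determined by the core energy through Eqs. (16) and (22). The resulting core length is strictly larger for repulsion than for attraction of the same strength, and strictly smaller than the previously fitted value. For the SQV, the out-of-phase wave is bound exactly above one threshold, which vanishes both at weak coupling and at collapse. Its short-wavelength gap is given by Eq. (29) and also vanishes in both limits.

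For the HQV, we have proved that the Kelvin mode is bound at small $k$ and for all $k>k_*$, but not throughout the interval between these ranges. We have also not studied modes embedded in the phonon continuum of their own sector, including the expected resonance below $k_c$.

## Appendix A: Lower bound on the frequency of a HQV

In this appendix $C$ may depend on $\gamma$, but not on $k$ or the test function. We use the inequality
$$
\int\frac{[\phi-\phi(1)]^2}{(1+r)^4}\le C\int\frac{\phi'^2}{(1+r)^2}. \tag{A1}
$$
For $r>1$ it follows from Hardy's inequality, $\int_1^\infty g^2r^{-3}dr\le\int_1^\infty g'^2r^{-1}dr$ for $g(1)=0$. For $r<1$ it follows from $[\phi(r)-\phi(1)]^2\le\ln(1/r)\int_{r<1}\phi'^2$.

Let $S=Q+s\|w\|^2$, $R=k^{-1/2}$, $\phi_R=\phi(R)$, and $g=\phi-\phi_R$. Since $p$ is comparable to $(1+r)^{-1}$, Eq. (11) gives $g(r)^2\le CR^2Q$ for $1\le r\le R$. Together with Eq. (A1), this implies
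$$
\int\frac{g^2}{(1+r)^4}\le\frac{CQ}{k},\qquad \int_{r<R}p^2g^2\le\frac{C\Lambda Q}{k}. \tag{A2}
$$

Equation (6) and the behavior at the origin give $\bar a_j^2\le C\bar a_1p/r^2$ and $\bar a_2\le Cf_1f_2\bar a_1$. For $z=a-\bar a\phi$, Eq. (11) therefore yields
$$
\|z\|^2\le CQ,\qquad \|b_2/r\|^2\le2Q. \tag{A3}
$$

The denominator of Eq. (14) can be written as
$$
2\langle a,b\rangle=\int_0^\infty(f_1^2)'\phi^2\,dr+2\langle\bar a_2\phi,b_2\rangle+2\langle z,b\rangle .
$$
The measure $(f_1^2)'dr$ has total mass one and is bounded by $C(1+r)^{-4}r\,dr$. The second term is at most $2\|r\bar a_2\phi\|\,\|b_2/r\|$, and $r^2\bar a_2^2\le C(1+r)^{-4}$. The third term is at most $CS/k$, because $s\|b\|^2\le S$. By Eqs. (A2) and (A3),
$$
2\langle a,b\rangle\le\big(|\phi_R|+C\sqrt{S/k}\big)^2. \tag{A4}
$$

For the numerator, we use $f_1(r)\ge f_1(R)$ for $r\ge R$. At fixed $\phi_R$, the integral $\int_R^\infty(k^{-2}\phi'^2+\phi^2)\,dr/r$ is minimized by $\phi\propto rK_1(kr)$. Hence
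$$
\frac Ss\ge\Lambda_{\rm out}\,\phi_R^2+\int_{r<R}p^2\phi^2+\|a\|^2,\qquad
\Lambda_{\rm out}=\frac{f_1(R)^2K_0(kR)}{kR\,K_1(kR)}.
$$
Here $\Lambda_{\rm out}=\ln[2/(kR)]-\gamma_{\rm E}+O(k\Lambda^2)$. Equations (6) and (16) then give
$$
\Lambda_{\rm out}+\int_{r<R}p^2+\|\bar a\|^2=\Lambda+O(k\Lambda^2).
$$

Insert $\phi=\phi_R+g$ and $a=\bar a\phi_R+\bar ag+z$. The triangle inequality and Eqs. (A2) and (A3) give
$$
\sqrt{S/s}\ge|\phi_R|\sqrt{\Lambda-Ck\Lambda^2}-C\sqrt{\Lambda S/k}.
$$
Combining this with Eq. (A4), we obtain
$$
2\langle a,b\rangle\le\frac{S}{s\Lambda}\big(1+C\sqrt{k\Lambda}\big).
$$
Thus $\omega_{\rm K}\ge s\Lambda(1-C\sqrt{k\Lambda})$, which completes the proof of Eq. (22).

## Appendix B: Lower bounds on the threshold of a SQV

We use the units of Eq. (10) and put $\omega=\omega_c$. Define
$$
I=\tfrac12\int p^2\phi'^2,\qquad W_0=\frac{F}{r^3F'},\qquad m=2\nu F^2+s,\qquad W=W_0+m .
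$$
The function $W_0$ is comparable to $F^{-2}$ and equals $2+O(r^{-2})$ at infinity. Equation (12) gives
$$
\langle w,H(\omega_c)w\rangle\ge I+\int\big[W_0(a-F'\phi)^2+ma^2+sp^2\phi^2-2\omega p\,a\phi\big].
$$
We minimize pointwise over $a$ and use $\omega^2=s(s+2\beta)$. The result is $\langle w,H(\omega_c)w\rangle\ge I+\int V\phi^2$, where
$$
WV=W_0\big(mF'^2-2\omega F'p\big)+s\big[W_0-2-2\nu(1-F^2)\big]p^2. \tag{B1}
$$

First let $\nu$ and $\omega$ be small. Then, uniformly in $r$,
$$
V=2\nu F^2F'^2-2\omega F'p+O\big((\nu+\omega)^2\big)(1+r)^{-4}.
$$
By Eq. (A1), replacing $\phi$ by $\phi(1)$ changes $\int V\phi^2$ by at most $C(\nu+\omega)(|\phi(1)|\sqrt I+I)$. Absorbing these terms with $I$, we obtain
$$
I+\int V\phi^2\ge\phi(1)^2\big[2A\nu-\omega-C(\nu+\omega)^2\big].
$$
There is consequently no bound mode when $\omega_c\le2A\nu-C'\nu^2$, for a suitable constant $C'$. Since $\nu=2|\gamma|+O(\gamma^2)$, this bound and Eq. (26) prove Eq. (27). They also prove Eq. (25) for $\nu\le\nu_0$, with some fixed $\nu_0>0$.

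Now let $\nu\ge\nu_0$ and $s\le1$, with constants depending only on $\nu_0$. Then $\omega\le C\sqrt{\nu s}$, and $W$ is comparable to $F^{-2}+\nu F^2$. Equation (B1) gives
$$
WV\ge\frac{\nu}{C(1+r)^6}-\frac{C\sqrt{\nu s}}{r^2(1+r)^2}-\frac{C\nu s}{(1+r)^4}.
$$
Put $r_0=(\nu_0/\nu)^{1/4}$. For sufficiently small $s$, independently of $\nu$, it follows that
$$
V\ge\begin{cases}
r_0^{-2}\big(C^{-1}r^2/r_0^2-C\sqrt s\big),&r\le r_0,\\
0,&r_0\le r\le1,\\
C^{-1}r^{-6}-C\sqrt s\,r^{-4},&r\ge1.
\end{cases}
$$

The scaled Poincaré inequality on a disk gives
$$
r_0^{-2}\int_{r<r_0}\phi^2\le C\int_{r<r_0}\big(\phi'^2+r^2\phi^2/r_0^4\big).
$$
Hardy's inequality, together with the bound $\phi(1)^2\le C\int_{1<r<2}(\phi'^2+\phi^2)$, gives
$$
\int_{r>1}r^{-4}\phi^2\le C\int_{r>1}\big(p^2\phi'^2+r^{-6}\phi^2\big).
$$
These two estimates absorb the negative parts of $V$ whenever $s\le s_0$, for some $s_0>0$ independent of $\nu$. Hence $H(\omega_c)\ge0$ in this range. In the original units $k_c\ge\sqrt{2s_0(1+\gamma)}$, which completes the proof of Eq. (25).
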